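\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\N}[1]{\left\|#1\right\|}
\newcommand{\Nk}[1]{\left\|#1\right\|_{H^1_k}}
\newcommand{\That}{\widehat T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The $hp$-FEM for the Helmholtz equation remains free of pollution when the PML is thin or weak}
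\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galkowski, Lafontaine, Spence, and Wunsch proved that the $hp$-FEM for Helmholtz scattering, truncated by a radial perfectly matched layer (PML), is quasioptimal uniformly in the wavenumber $k$ when $hk/p$ is small, $p\gtrsim\log k$, and the solution operator is polynomially bounded. Their theorem and its later extensions concern layers whose width and strength do not decrease with $k$.

We remove this restriction for spherical truncation boundaries. For piecewise-analytic absorption profiles, including the usual constant and polynomial ones, the width and the strength can each be as small as any fixed negative power of $k$. For $C^\infty$ profiles the width can be as small as $k^{-1+\epsilon}$, and this is sharp: at widths $k^{-1+o(1)}$ there are $C^\infty$ profiles for which uniform quasioptimality fails. The scatterer is only required to have $C^\infty$ boundaries and interfaces and piecewise-$C^\infty$ coefficients.

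The proof rests on a stability theorem for layers with bounded measurable profiles. This theorem also shows that a layer a fixed number of wavelengths thick gives the far field to a $k$-independent relative accuracy.

\paragraph{Keywords:} Helmholtz equation, high frequency, thin perfectly matched layer, $hp$-FEM, pollution effect.
\paragraph{AMS subject classifications:} 35J05, 65N12, 65N15, 65N30
\end{abstract}

\section{Introduction and statement of the main results}

\subsection{The scattering problem and the growth of its solution operator}

We study how thin and how weak a PML can be made without spoiling the $hp$-FEM for the following problem at large $k$. Throughout, $d\in\{2,3\}$, $r=|x|$, and $B_R=\{r<R\}$.

\begin{definition}[Scattering problem]\label{def:scat}
Let $\Omega_-\subset\R^d$ be bounded and open, with $\Omega_+:=\R^d\setminus\overline{\Omega_-}$ connected and $\partial\Omega_-=\Gamma_D\cup\Gamma_N$. Here $\Gamma_D$, $\Gamma_N$, and $\Gamma_I\subset\Omega_+$ are disjoint compact $C^\infty$ hypersurfaces without boundary, any of which may be empty. Let $A_{\rm scat}$ (a real symmetric matrix) and $n_{\rm scat}$ be uniformly positive, and $C^\infty$ up to the boundary on each component of $\Omega_+\setminus\Gamma_I$. Suppose that the scatterer
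$\overline{\Omega_-}\cup\Gamma_I\cup\supp(A_{\rm scat}-I)\cup\supp(n_{\rm scat}-1)$ lies in $B_{R_0}$.

For compactly supported $g\in L^2(\Omega_+)$, the outgoing solution is the unique weak solution $u\in H^1_{\rm loc}(\overline{\Omega_+})$ of
\[
-\nabla\cdot(A_{\rm scat}\nabla u)-k^2n_{\rm scat}u=g\ \text{ in }\Omega_+,\qquad \partial_ru-\ri ku=o(r^{(1-d)/2})\ \text{ as }r\to\infty,
\]
with zero Dirichlet data on $\Gamma_D$ and zero conormal derivative on $\Gamma_N$.
\end{definition}

We use the norm $\Nk{w}^2:=\N{\nabla w}^2_{L^2}+k^2\N{w}^2_{L^2}$.

\begin{definition}[Polynomial boundedness]\label{def:poly}
The solution operator is polynomially bounded on $K\subset[1,\infty)$ if there is $M\geq0$ such that, for every $R$, there is $C>0$ with
\begin{equation}\label{eq:poly}
\N{u}_{H^1_k(\Omega_+\cap B_R)}\leq Ck^M\N{g}_{L^2}\quad\text{whenever }k\in K\text{ and }\supp g\subset B_R.
\end{equation}
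\end{definition}

Nontrapping problems satisfy this with $M=0$. By \cite{LSW}, it holds in the presence of trapping for a set $K$ whose complement has arbitrarily small measure.

\subsection{Truncation of $\Omega_+$ by a PML of arbitrary width and strength}

\paragraph{Definition of the layer.}
Fix $R_2>R_1>R_0$, $L\geq1$, and $N_0\geq1$. A radial PML is given by a radius $R_\tr\in(R_1,R_2]$ and a measurable \emph{profile} $\sigma:(0,R_\tr)\to[0,L]$ that vanishes on $(0,R_1)$. Both may depend on $k$. Let
\[
f(r):=\int_0^r\sigma,\qquad z(r):=r+\ri f(r),\qquad\alpha:=1+\ri\sigma,\qquad\beta:=z/r,\qquad Z:=z(R_\tr).
\]
The \emph{width} and the \emph{total absorption} of the layer are
\[
\delta:=R_\tr-R_1\qquad\text{and}\qquad s:=kf(R_\tr)=\Im(kZ).
\]

\begin{definition}[Admissible PML]\label{def:adm}
The PML is admissible if $s\geq k^{-N_0}$ and, when $d=3$, $f(r)/r\leq\max\{\sigma(r),1/2\}$ for almost every $r$.
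\end{definition}

Some lower bound on $s$ is needed, since for $s=0$ the truncated problem has real eigenvalues. The second condition is weaker than the usual assumption that $f(r)/r$ is nondecreasing, and it holds automatically when $L\delta\leq R_1/2$.

\paragraph{The variational formulation.}
Let $\Omega:=\Omega_+\cap B_{R_\tr}$ and $\cH:=\{w\in H^1(\Omega):w=0\text{ on }\Gamma_D\cup\partial B_{R_\tr}\}$, with the $H^1_k$ norm. Let $(A,n):=(A_{\rm scat},n_{\rm scat})$ for $r<R_1$. For $r>R_1$, with $P:=xx^T/r^2$, let
\[
n:=\alpha\beta^{d-1},\qquad A:=n\big(\alpha^{-2}P+\beta^{-2}(I-P)\big).
\]
Given a bounded antilinear functional $G\in\cH^*$, the PML problem is to find $v\in\cH$ such that
\begin{equation}\label{eq:PML}
a(v,w):=\int_\Omega A\nabla v\cdot\overline{\nabla w}-k^2n\,v\overline w=G(w)\quad\text{for all }w\in\cH.
\end{equation}
We say that $v$ has \emph{data} $g$ if $G(w)=\int_\Omega g\overline w$.

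\subsection{The main result: quasioptimality of the $hp$-FEM, uniformly in the PML}

\paragraph{Existing results.}
Melenk and Sauter \cite{MS10,MS11} showed, for several constant-coefficient problems, that the $hp$-FEM is quasioptimal uniformly in $k$ when
\begin{equation}\label{eq:MS}
hk/p\leq C_1\quad\text{and}\quad p\geq C_2\log k.
\end{equation}
These conditions can be met with $O(k^d)$ unknowns, and in this sense there is no pollution. The closest results for PML truncation are as follows.
\begin{itemize}
\item Galkowski, Lafontaine, Spence, and Wunsch \cite[Theorem 1.12]{GLSW} proved quasioptimality under \eqref{eq:poly} and \eqref{eq:MS} for analytic Dirichlet obstacles and smooth coefficients that are analytic near the obstacle. Their $f$ is $\tan\theta$ times a fixed $C^\infty$ function, with $\epsilon\leq\theta\leq\pi/2-\epsilon$ and $\delta\geq\epsilon R_1$. Piecewise-analytic coefficients are treated in \cite{BCM}.
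\item Galkowski, Meliani, and Spence \cite{GMS} replaced analyticity by Gevrey regularity at boundaries and interfaces, with $p\geq1+\epsilon\log k$. Galkowski \cite{G} extended this to Cartesian layers. In both papers the layer is smooth on a $k$-independent scale and has $k$-independent width.
\item The stability of the PML problem used in \cite{GLSW,GMS} comes from \cite[Theorem 1.6]{GLS}, which needs $f\in C^3$ and width and angle bounded below. Optimal-order stability for less regular profiles is proved in \cite{LW,Sph} (radial layers) and \cite{LWY} (Cartesian layers). Weak layers, with $\sigma\sim1/k$, are analysed in \cite{CGNT} for star-shaped obstacles and fixed $p$.
\end{itemize}
A layer of fixed width is of order $k$ wavelengths thick. Computations commonly use a few wavelengths (see, e.g., \cite{GGGLS}) and a profile such as
\begin{equation}\label{eq:standard}
\sigma(r)=\sigma_0\big((r-R_1)/\delta\big)^j\quad\text{for }r>R_1,\qquad j\in\{0,1,2,\dots\},
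\end{equation}
which is not $C^\infty$ at $R_1$. To our knowledge, none of the existing theorems on the absence of pollution covers such layers.

\paragraph{Statement of the main result.}
Fix $\epsilon\in(0,1)$ and positive constants $D_0,D_1,\dots$.

\begin{assumption}[The profile]\label{ass:profile}
One of the following holds.

(a) There are $\ell\in[k^{-N_0},1]$ and radii $R_1=r_0<\dots<r_J=R_\tr$, with $r_i-r_{i-1}\geq k^{-N_0}$, such that $|\sigma^{(j)}|\leq D_0^{j+1}j!\,\ell^{-j}$ on each $(r_{i-1},r_i)$ for all $j\geq0$.

(b) $\sigma\in C^\infty(0,R_\tr)$ and $|\sigma^{(j)}|\leq D_jk^{(1-\epsilon)j}$ for all $j\geq0$.
\end{assumption}

The \emph{pieces} of $\Omega$ are the components left after removing $\Gamma_I$ and, in case (a), the spheres $r=r_i$. For a piece $U$, let
\[
k_U:=k+\ell^{-1}\log k\ \text{ if (a) holds and $U$ lies in the layer},\qquad k_U:=k\ \text{ otherwise}.
\]

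\begin{assumption}[The mesh]\label{ass:mesh}
$\overline\Omega$ is triangulated by finitely many elements $T=F_T(\That)$, where $\That$ is the closed reference simplex and each $F_T$ is a $C^\infty$ diffeomorphism. Each $T$ lies in the closure of one piece $U$, and we put $k_T:=k_U$. The mesh is conforming: two elements meet, if at all, in the image of a subsimplex, their parametrisations of it differ by an affine bijection, and $\Gamma_D\cup\partial B_{R_\tr}$ meets each element in a union of images of subsimplices. There are $h_T\in(0,2R_2]$ such that
\[
|\partial^\gamma F_T|\leq D_{|\gamma|}h_T^{|\gamma|}\quad\text{for }|\gamma|\geq1,\qquad|(F_T')^{-1}|\leq k^{N_0}h_T^{-1}.
\]
\end{assumption}

The meshes of \cite[\S5]{MS10} satisfy these bounds, but neither quasiuniformity nor shape regularity is required. Let $V_N$ be the space of $w\in\cH$ such that every $w\circ F_T$ is a polynomial of degree at most $p$.

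\begin{theorem}[Quasioptimality, uniformly in the width and strength of the PML]\label{thm:main}
Suppose that the solution operator of Definition \ref{def:scat} is polynomially bounded on $K$. There are $k_1,C_1,C_{\rm qo}>0$ such that the following holds for all $k\in K\cap[k_1,\infty)$, all admissible PMLs satisfying Assumption \ref{ass:profile}, and all meshes satisfying Assumption \ref{ass:mesh}.

For every $G\in\cH^*$, \eqref{eq:PML} has a unique solution $v$. If
\begin{equation}\label{eq:thresh}
p\geq\epsilon\log k\qquad\text{and}\qquad\frac{h_Tk_T}{p}\leq C_1\quad\text{for all }T,
\end{equation}
then there is a unique $v_N\in V_N$ with $a(v_N,w_N)=G(w_N)$ for all $w_N\in V_N$, and
\begin{equation}\label{eq:qo}
\N{v-v_N}_{H^1_k(\Omega)}\leq C_{\rm qo}\min_{w_N\in V_N}\N{v-w_N}_{H^1_k(\Omega)}.
\end{equation}
\end{theorem}

Here and below, constants depend only on the scatterer, the constants in \eqref{eq:poly}, and the fixed parameters $R_i,L,N_0,\epsilon,D_j$. Four comments are in order.
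\begin{itemize}
\item The profiles \eqref{eq:standard} satisfy (a) with $\ell=\min\{\delta,1\}$. If $\delta\geq k^{-1}\log k$ then $k_T\leq2k$, and \eqref{eq:thresh} has the same form as the condition in \cite{GMS}. For thinner layers, \eqref{eq:thresh} follows from conditions of the form \eqref{eq:MS} provided $h_T\lesssim\delta$ in the layer, as is automatic for shape-regular meshes. The layer can therefore be one element thick.
\item If $1\leq k\delta\lesssim\log k$ and $p\sim\log k$, such a layer carries $O(k^{d-1}\log^dk)$ unknowns. A layer of fixed width, meshed at the same resolution as the interior, carries of order $k^d$.
\item No analytic or Gevrey regularity of the scatterer or of the element maps is assumed.
\item Unlike \cite{GLSW,GMS}, we take the truncation boundary to be a sphere of bounded radius. For a fixed layer as in \cite{GLSW} with any fixed $C^\infty$ truncation boundary, our proof applies with \cite[Theorem 1.6]{GLS} in place of Theorem \ref{thm:PML}(i) below. We prove nothing about thin layers with nonspherical boundaries.
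\end{itemize}

If a fixed $C^\infty$ shape is rescaled to width $\delta$, then (b) holds for $\delta\geq k^{-1+\epsilon}$. The next theorem shows that $\epsilon$ cannot be replaced by $o(1)$.

\begin{theorem}[Thin layers with $C^\infty$ profiles can cause pollution]\label{thm:sharp}
Suppose there is no scatterer. There is $C_1>0$ such that the following holds. Let $\delta=\delta(k)$ satisfy
\[
k\delta/\log k\to\infty\qquad\text{and}\qquad k\delta=k^{o(1)}\qquad\text{as }k\to\infty.
\]
For each large $k$, take a mesh of $B_{R_1+\delta}$ as in Assumption \ref{ass:mesh}, fitted to $r=R_1$, with $h_T=h$ for all $T$. Suppose that, for some $c_1>0$ independent of $k$,
\[
|(F_T')^{-1}|\leq(c_1h)^{-1},\qquad p\geq\log k,\qquad c_1\leq hk/p\leq C_1.
\]
Then there are $k_j\to\infty$ and $\varphi\in C^\infty((-\infty,1];[0,1])$, vanishing exactly on $(-\infty,0]$, such that for $\sigma(r)=\varphi((r-R_1)/\delta)$ the best constant in \eqref{eq:qo} tends to infinity along $k_j$. (This constant is taken to be infinite if the Galerkin system is singular.)
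\end{theorem}

\subsection{The two results behind Theorem \ref{thm:main}}

The first result needs no regularity of the profile. If $w$ solves $(\Delta+k^2)w=0$ in $\cA:=\{R_0<r<R_1\}$, its (unnormalised) far-field pattern is
\[
w_\infty(\omega):=\int_{|x|=R}\big(\re^{-\ri k\omega\cdot x}\partial_rw-w\,\partial_r\re^{-\ri k\omega\cdot x}\big)\rd S,\qquad\omega\in S^{d-1},
\]
which is independent of $R\in(R_0,R_1)$.

\begin{theorem}[Stability and accuracy of every admissible PML]\label{thm:PML}
Suppose that the solution operator is polynomially bounded on $K$, and fix $R_*\in(R_0,R_1)$. There are $k_1,C,c>0$ such that the following holds for all $k\in K\cap[k_1,\infty)$ and all admissible PMLs.

(i) The problem \eqref{eq:PML} has a unique solution, and $\N{v}_{H^1_k(\Omega)}\leq k^C\N{G}_{\cH^*}$.

(ii) Let $u$ and $v$ be the outgoing and PML solutions with the same data $g$, supported in $B_{R_0}$. With $\kappa:=(1-R_*^2/R_\tr^2)^{1/2}$,
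\begin{align}
\N{u-v}_{H^1_k(\Omega_+\cap B_{R_1})}&\leq\frac{Ck^M}{\re^{2\kappa s}-1}\N{u}_{H^1_k(\cA)}+\re^{-ck}\N{g}_{L^2},\label{eq:near}\\
\N{u_\infty-v_\infty}_{L^2(S^{d-1})}&\leq\frac{2}{\re^{2\kappa s}-1}\N{u_\infty}_{L^2(S^{d-1})}+\re^{-ck}\N{g}_{L^2}.\label{eq:far}
\end{align}
\end{theorem}

Combining \eqref{eq:near} with \eqref{eq:qo} bounds $u-v_N$. For \eqref{eq:standard}, $s=\sigma_0k\delta/(j+1)$. Thus, for fixed $\sigma_0$, a fixed number of wavelengths gives a fixed relative truncation error in the far field, and also in the near field if $M=0$. A width $O(k^{-1}\log k)$ gives any algebraic accuracy. We have not optimised the exponent in (i).

\begin{remark}[The factor in \eqref{eq:far}]
Let $d=3$, let the scatterer be a Dirichlet ball $B_\rho$ with $\cos k\rho=0$, and let $g$ be radial. Put $q:=\re^{2\ri kZ}$. In $\cA$, the functions $ru$, $rv$, and $r(u-v)$ are multiples of $\re^{\ri kr}$, $\re^{\ri kr}-q\re^{-\ri kr}$, and $\cos kr$, respectively. It follows that $u_\infty-v_\infty=2q(1+q)^{-1}u_\infty$. The relative error is therefore at least $2/(\re^{2s}+1)$, and it equals $2/(\re^{2s}-1)$ when $\cos kR_\tr=0$. Since $s\leq Lk\delta$, a layer of width $o(1/k)$ is not accurate in general.
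\end{remark}

The second result concerns approximation. Distances are measured in $H^1_k(\Omega)$.

\begin{theorem}[Approximation of PML solutions with low-frequency data]\label{thm:approx}
Given $\Lambda,N>0$, there are $k_1,C_1>0$ such that the following holds under the hypotheses of Theorem \ref{thm:main}, including \eqref{eq:thresh}. If the Fourier transform of $g\in L^2(\R^d)$ is supported in $\{|\xi|\leq\Lambda k\}$, then the PML solution $v$ with data $g|_\Omega$ satisfies
\[
\dist(v,V_N)\leq k^{-N}\N{g}_{L^2(\R^d)}.
\]
\end{theorem}

\subsection{The ideas behind the proofs}

The decomposition in \cite{GLSW} treats the PML operator as a semiclassical pseudodifferential operator. This is not available when the coefficients jump or vary over a wavelength, and we use the following instead.

\paragraph{Ingredient 1: the interior only sees the complex radius $Z$.}
We separate variables outside the scatterer, as in \cite{CM,CL,LW}. Products of Bessel and Hankel functions are bounded above using the complex distance of \cite{LS}, and below using coercivity at complex wavenumber, as in \cite{BH}. Neither bound involves derivatives of $\sigma$.

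\paragraph{Ingredient 2: the layer absorbs every mode that reaches the scatterer.}
Modes of angular frequency at most $kR_*$ are reflected with a factor of modulus at most $\re^{-2\kappa s}$, while the scatterer conserves flux. Repeated reflections are therefore summable for every $s>0$. The other modes are coupled to the scatterer only by exponentially small terms.

\paragraph{Ingredient 3: only low-frequency data matter.}
We use the duality argument of Schatz \cite{Sc}, with a smoothing operator in the G\aa rding inequality as in \cite{GS}. Our smoothing operator is the Fourier cut-off that \cite{MS10,MS11} apply to the data. No $H^2$ bound uniform in the layer is then needed.

\paragraph{Ingredient 4: only $O(\log k)$ derivatives matter.}
Because of polynomial stability, smooth coefficients can be replaced by entire ones at negligible cost, and the same is true of the element maps. We then run the classical induction over tangential and normal derivatives (cf.\ \cite{MS11,BCM}) up to order $m\sim\log k$, so that each factor $C^m$ is only a power of $k$. Tangential derivatives do not see the profile, which is why $\ell$ enters \eqref{eq:thresh} only inside the layer.

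\medskip
The proof of Theorem \ref{thm:sharp} follows the principle, used for boundary elements in \cite{GRS}, that a poorly approximated quasimode forces pollution.

\subsection{Outline of the rest of the paper}

Section \ref{sec:FEM} deduces Theorem \ref{thm:main} from Theorems \ref{thm:PML} and \ref{thm:approx}, which are proved in \S\ref{sec:PML} and \S\ref{sec:approx}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. Appendix \ref{app} contains two lemmas on polynomials. In all proofs $k$ is large, and $C,c>0$ may change from line to line but never depend on $k$, the PML, the mesh, or $p$. Norms without a subscript are $L^2$ or $\ell^2$ norms.

\section{Proof of Theorem \ref{thm:main} using Theorems \ref{thm:PML} and \ref{thm:approx}}\label{sec:FEM}

\subsection{Continuity and a G\aa rding inequality modulo low frequencies}

Let $\Pi$ be the Fourier multiplier on $L^2(\R^d)$ with symbol $1_{|\xi|\leq\Lambda k}$. Functions on $\Omega$ are extended by zero before $\Pi$ is applied.

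\begin{lemma}\label{lem:garding}
There are $\Lambda,c_0,C_0,c,C>0$ such that, for every admissible PML, $\Re A\geq c$, $|A|+|n|\leq C$, and
\begin{equation}\label{eq:garding}
\Re a(w,w)\geq c_0\Nk{w}^2-C_0k^2\N{\Pi w}^2\quad\text{for all }w\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta:=\arctan L$. Both $\alpha$ and $\beta$ have modulus in $[1,1+L]$ and argument in $[0,\theta]$. In the layer, $A$ is diagonal in a real orthonormal basis. For $d=2$ its entries $(\beta/\alpha)^{\pm1}$ have arguments in $[-\theta,\theta]$. For $d=3$ they are $\alpha$ and $\beta^2/\alpha$, and admissibility gives
\[
-\theta\leq\arg(\beta^2/\alpha)\leq\max\{\theta,2\arctan\tfrac12\}<\pi/2.
\]
This proves the pointwise bounds, and hence $\Re a(w,w)\geq c\Nk{w}^2-Ck^2\N{w}^2$.

Extend $w$ by zero outside $B_{R_\tr}$, and into $\Omega_-$ by a fixed operator bounded in $L^2$ and $H^1$. Call the result $Ew$. Then
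\[
\N{w}^2=(\Pi w,Ew)_{\R^d}+(w,(1-\Pi)Ew)_\Omega\leq C\N{w}\big(\N{\Pi w}+(\Lambda k)^{-1}\Nk{w}\big).
\]
Taking $\Lambda$ large gives \eqref{eq:garding}.
\end{proof}

\subsection{The duality argument}

The solution $v$ exists and is unique by Theorem \ref{thm:PML}(i). Suppose that $e\in\cH$ satisfies $a(e,w_N)=0$ for all $w_N\in V_N$. Let $y$ be the complex conjugate of the PML solution with data $\overline{\Pi e}$. Since $A$ is symmetric, $a(w,y)=a(\overline y,\overline w)=(w,\Pi e)_\Omega$ for all $w\in\cH$. As $V_N$ is closed under conjugation, Theorem \ref{thm:approx} with exponent $2$ gives
\[
\N{\Pi e}^2=a(e,y)\leq C\Nk{e}\dist(y,V_N)\leq Ck^{-2}\Nk{e}\N{\Pi e}.
\]
By \eqref{eq:garding}, for large $k$, $\frac12c_0\Nk{e}^2\leq|a(e,e)|$.

If $e\in V_N$, then $a(e,e)=0$ and so $e=0$. The Galerkin system is therefore uniquely solvable. For $e=v-v_N$ we have $|a(e,e)|=|a(e,v-w_N)|\leq C\Nk{e}\Nk{v-w_N}$, which gives \eqref{eq:qo}.\qed

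\section{Proof of Theorem \ref{thm:PML}}\label{sec:PML}

Let $(Y_\mu)$ be a real orthonormal basis of spherical harmonics. If $Y_\mu$ has degree $l$, put $\nu=\nu(\mu):=l+d/2-1$. We write $H_\nu:=H^{(1)}_\nu$, and recall that $J_\nu H_\nu'-J_\nu'H_\nu=2\ri/(\pi\zeta)$ at the point $\zeta$. Let
\[
\Sigma:=\{0\}\cup\{\zeta:0\leq\arg\zeta\leq\theta\},\qquad\theta=\arctan L<\pi/2.
\]
Since $0\leq\sigma\leq L$, we have $z(r')-z(r)\in\Sigma$ whenever $0\leq r\leq r'\leq R_\tr$.

\subsection{Four bounds on Bessel functions}

\begin{lemma}\label{lem:bessel}
The following hold with constants independent of $\nu\in\{0,\frac12,1,\dots\}$.

(i) If $\zeta\in\Sigma\setminus\{0\}$ and $\zeta'-\zeta\in\Sigma$, then $|J_\nu(\zeta)H_\nu(\zeta')|\leq C(1+|\zeta'|^{-1/2})$.

(ii) If $\zeta\in\Sigma$, $\Im\zeta>0$, and $|\zeta|\geq1$, then $|J_\nu(\zeta)H_\nu(\zeta)|\geq c\,\Im\zeta/\big(|\zeta|(|\zeta|+\nu)\big)$.

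(iii) If $X,s>0$, $\kappa\in(0,1]$, and $|\nu^2-\frac14|\leq(1-\kappa^2)X^2$, then $|H_\nu(X+\ri s)|\leq\re^{-2\kappa s}|H^{(2)}_\nu(X+\ri s)|$.

(iv) If $0<x\leq\nu$, then $J_\nu(x)>0$ and $(\nu^2-x^2)^{1/2}\leq xJ_\nu'(x)/J_\nu(x)\leq\nu$.
\end{lemma}

\begin{proof}
(i) By continuity we may assume $\zeta\neq\zeta'$, so that $|\zeta|<|\zeta'|$. The addition theorems \cite[\S10.23(ii), \S10.60(i)]{DLMF} give, for integers $l\geq0$ and with $P_l$ the Legendre polynomial,
\begin{align*}
J_l(\zeta)H_l(\zeta')&=\frac1\pi\int_0^\pi H_0(\rho)\cos lt\rd t,\\
J_{l+1/2}(\zeta)H_{l+1/2}(\zeta')&=\frac{\sqrt{\zeta}\sqrt{\zeta'}}{\pi}\int_0^\pi\frac{\re^{\ri\rho}}{\ri\rho}P_l(\cos t)\sin t\rd t.
\end{align*}
Here
\[
\rho^2=\zeta^2+\zeta'^2-2\zeta\zeta'\cos t=(\zeta'-\zeta)^2\cos^2(t/2)+(\zeta'+\zeta)^2\sin^2(t/2),
\]
and the branch of $\rho$ is continued from $\rho=\zeta'$ at $\zeta=0$. The two terms on the right lie in the convex sector $0\leq\arg\leq2\theta<\pi$, and this remains true if $\zeta$ is replaced by $\lambda\zeta$, $0\leq\lambda\leq1$. Hence $\rho\in\Sigma$ and $|\rho|\geq c|\zeta'|\sin(t/2)$. The bound follows, because $|P_l|\leq1$ and, on $\Sigma$, $|\re^{\ri\rho}|\leq1$ and $|H_0(\rho)|\leq C|\rho|^{-1/2}$.

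(ii) Let $y(t):=J_\nu(\zeta\min\{t,1\})H_\nu(\zeta\max\{t,1\})$, and define
\[
b(y,w):=\int_0^\infty\Big(y'\overline{w'}+\Big(\frac{\nu^2}{t^2}-\zeta^2\Big)y\overline w\Big)t\rd t,\qquad
\N{w}_\zeta^2:=\int_0^\infty\Big(|w'|^2+\Big(\frac{\nu^2}{t^2}+|\zeta|^2\Big)|w|^2\Big)t\rd t.
\]
Then $\N{y}_\zeta<\infty$. Bessel's equation and the Wronskian give $b(y,w)=-(2\ri/\pi)\overline{w(1)}$. Since $\Im(\overline\zeta\,b(y,y))=-\Im\zeta\,\N{y}_\zeta^2$, we get $\frac2\pi|y(1)|\geq|\zeta|^{-1}\Im\zeta\,\N{y}_\zeta^2$. Now take for $w$ the hat function with $w(1)=1$ and half-width $\frac12(|\zeta|+\nu)^{-1}$. This gives $2/\pi\leq\N{y}_\zeta\N{w}_\zeta\leq C(|\zeta|+\nu)^{1/2}\N{y}_\zeta$, and (ii) follows.

(iii) The function $W(t):=(X+\ri t)^{1/2}H_\nu(X+\ri t)$, $t\in\R$, tends to zero as $t\to+\infty$. It satisfies $W''=qW$, where $q=1-(\nu^2-\frac14)(X+\ri t)^{-2}$ has $\Re q\geq\kappa^2$. Thus $|W|^2$ is convex, and hence nonincreasing. It has no zero, since otherwise $W$ would vanish on a half-line. Differentiating $|W|$ twice gives $|W|''\geq\kappa^2|W|$, so $F:=|W|'+\kappa|W|$ satisfies $F'\geq\kappa F$. If $F$ were positive somewhere it would tend to $+\infty$, whereas $F\leq\kappa|W|\to0$. Therefore $F\leq0$, and $|W(s)|\leq\re^{-2\kappa s}|W(-s)|$. Finally, $H_\nu(X-\ri s)=\overline{H_\nu^{(2)}(X+\ri s)}$.

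(iv) The function $F:=xJ_\nu'/J_\nu$ satisfies $xF'=\nu^2-x^2-F^2$ and $F=\nu-x^2/(2\nu+2)+O(x^4)$. So $F>(\nu^2-x^2)^{1/2}$ for small $x>0$. At a first point of equality in $(0,\nu)$ we would have $F'=0$ while the square root has negative derivative, which is impossible. The lower bound thus persists, and it excludes zeros of $J_\nu$. It also gives $F'\leq0$, so $F\leq\nu$.
\end{proof}

By (ii), $J_\nu(kZ)\neq0$, so we can define $\tau_\nu:=H_\nu(kZ)/J_\nu(kZ)$. By (i) and (ii), for $r,r'\in(0,R_\tr]$,
\begin{equation}\label{eq:refl}
\big|\tau_\nu J_\nu(kz(r))J_\nu(kz(r'))\big|=\frac{|J_\nu(kz(r))H_\nu(kZ)|\,|J_\nu(kz(r'))H_\nu(kZ)|}{|J_\nu(kZ)H_\nu(kZ)|}\leq\frac{Ck(k+\nu)}{s}.
\end{equation}

\subsection{The PML problem without a scatterer}

\begin{lemma}\label{lem:free}
Without a scatterer, the PML problem with data $g\in L^2(B_{R_\tr})$ has a unique solution, and $\Nk{v}\leq k^C\N{g}$.
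\end{lemma}

\begin{proof}
Write $v=\sum_\mu z^{1-d/2}y_\mu(r)Y_\mu$ and $g=n\sum_\mu z^{1-d/2}g_\mu(r)Y_\mu$. With $\partial_z:=\alpha^{-1}\partial_r$, the problem decouples into
\begin{equation}\label{eq:ode}
-\partial_z(z\partial_zy_\mu)+(\nu^2/z-k^2z)y_\mu=zg_\mu,\qquad y_\mu(R_\tr)=0,
\end{equation}
where $y_\mu$ and $z\partial_zy_\mu$ are locally absolutely continuous. The homogeneous equation has the solutions $J_\nu(kz(r))$ and $H_\nu(kz(r))$. Only multiples of the first give an $H^1$ function near the origin, and $J_\nu(kZ)\neq0$. This proves uniqueness. Existence follows from \eqref{eq:garding} and the Fredholm alternative.

By variation of constants (first for $g_\mu$ vanishing near $0$, then by density),
\[
y_\mu(r)=\frac{\pi\ri}{2}\int_0^{R_\tr}J_\nu(kz_<)\big(H_\nu(kz_>)-\tau_\nu J_\nu(kz_>)\big)g_\mu(r')z(r')\alpha(r')\rd r',
\]
where $z_<:=z(\min\{r,r'\})$ and $z_>:=z(\max\{r,r'\})$. By Lemma \ref{lem:bessel}(i) and \eqref{eq:refl}, this operator has Hilbert--Schmidt norm at most $Ck(k+\nu)/s$ on $L^2(r\rd r)$. We use this bound for $\nu\leq C'k$. If $C'$ is large, then $a$ is uniformly coercive on the modes with $\nu>C'k$, because $\Re A\geq c$ and $\N{\nabla w}\geq c\nu\N{w}$ on such a mode. Hence $\N{v}\leq k^C\N{g}$, and \eqref{eq:garding} gives the $H^1_k$ bound.
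\end{proof}

\subsection{Outgoing coefficients and total fields}

A solution $w\in H^1(\cA)$ of $(\Delta+k^2)w=0$ has an expansion
\[
w=\sum_\mu r^{1-d/2}\big(\sa_\mu(w)H_\nu(kr)+\sfb_\mu(w)J_\nu(kr)\big)Y_\mu.
\]
Let $j_\mu:=r^{1-d/2}J_\nu(kr)Y_\mu$. For $R_0<R<R_1$, the Wronskian gives
\begin{align}
\int_{|x|=R}(j_\mu\partial_rw-w\,\partial_rj_\mu)\rd S&=\frac{2\ri}\pi\sa_\mu(w),\label{eq:coef}\\
\Im\int_{|x|=R}\overline w\,\partial_rw\rd S&=\frac2\pi\sum_\mu\Big(\big|\sa_\mu(w)+\tfrac12\sfb_\mu(w)\big|^2-\big|\tfrac12\sfb_\mu(w)\big|^2\Big).\label{eq:flux}
\end{align}
We have $\int_{S^{d-1}}\re^{\ri kx\cdot\omega}Y_\mu(\omega)\rd\omega=(2\pi)^{d/2}\ri^lk^{1-d/2}j_\mu(x)$. With \eqref{eq:coef}, this shows that $\N{w_\infty}=c_dk^{1-d/2}\N{\sa(w)}$, where $c_d$ depends only on $d$. The Agmon--H\"ormander bound \cite[Theorem 7.1.26]{Ho} states, after rescaling, that
$\|\int_{S^{d-1}}\re^{\ri kx\cdot\omega}\phi(\omega)\rd\omega\|_{L^2(B_{R_1})}\leq Ck^{(1-d)/2}\N{\phi}$. It gives the first of the bounds
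\begin{equation}\label{eq:herglotz}
\Big\|\sum_\mu\sfb_\mu j_\mu\Big\|_{H^1_k(B_{R_1})}\leq Ck^{1/2}\N{\sfb},\qquad\N{\sa(w)}\leq Ck^{-1/2}\N{w}_{H^1_k(\cA)}.
\end{equation}
The second follows from the first by averaging \eqref{eq:coef} over $R$ and using duality.

Fix $\chi\in C_c^\infty(B_{R_0})$ equal to one near the scatterer, and put $\Omega_1:=\Omega_+\cap B_{R_1}$. If $w\in H^1(B_{R_1})$ solves $(\Delta+k^2)w=0$, let $\cE w$ be $(1-\chi)w$ plus the outgoing solution with data $-2\nabla\chi\cdot\nabla w-w\Delta\chi$. This is the total field for the incident wave $w$. It satisfies the homogeneous equation in $\Omega_1$ and the boundary conditions on $\partial\Omega_-$, and $\sfb(\cE w)=\sfb(w)$. By \eqref{eq:poly},
\begin{equation}\label{eq:total}
\N{\cE w}_{H^1_k(\Omega_1)}\leq Ck^M\N{w}_{H^1_k(B_{R_1})}.
\end{equation}
The coefficients of the scatterer are real, so by Green's identity the flux \eqref{eq:flux} of $\cE w$ vanishes. For finitely supported $\sfb(w)$, therefore,
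\begin{equation}\label{eq:unitary}
\N{\sa(\cE w)+\tfrac12\sfb(w)}=\tfrac12\N{\sfb(w)},\qquad\text{and hence}\qquad\N{\sa(\cE w)}\leq\N{\sfb(w)}.
\end{equation}

\subsection{The PML problem with a scatterer}

Let $v\in\cH$ be any PML solution with data $g$ supported in $B_{R_0}$. For $r>R_0$ its modes solve \eqref{eq:ode} with zero right-hand side. Hence $\sa:=\sa(v)$ and $\sfb:=\sfb(v)$ satisfy $\sfb_\mu=-\tau_\nu\sa_\mu$. Let $\sfb^{\rm Low}$ be the part of $\sfb$ with $\nu\leq kR_*$, and set
\[
w_{\rm Low}:=\sum_{\nu\leq kR_*}\sfb_\mu j_\mu,\qquad w_{\rm High}:=\sum_{\nu>kR_*}\sfb_\mu j_\mu,\qquad X:=\N{v}_{H^1_k(\Omega_1)}.
\]

\paragraph{Step 1: the high modes are negligible.}
Fix $R'\in(R_0,R_*)$ and let $\nu>kR_*$. By Lemma \ref{lem:bessel}(iv),
\[
\frac{J_\nu(kR')}{J_\nu(kR_*)}\leq\exp\Big(-\nu\int_{R'}^{R_*}\big(1-r^2/R_*^2\big)^{1/2}\frac{{\rm d}r}r\Big)=\re^{-c\nu}.
\]
Averaging \eqref{eq:coef} over $R\in(R_0,R')$ and using Lemma \ref{lem:bessel}(iv) again, we get
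\[
|\sa_\mu|\leq C\nu J_\nu(kR')X\leq C\nu\re^{-c\nu}J_\nu(kR_*)X.
\]
Then \eqref{eq:refl} with $r'=R_*$ gives $|\sfb_\mu J_\nu(kr)|\leq C\nu^3s^{-1}\re^{-c\nu}X$ for $0<r\leq R_1$. By Bessel's equation on $[R_1/2,R_1]$, the $r$-derivative at $R_1$ obeys the same bound with an extra factor $C\nu^2$. Green's identity now gives $\N{\sfb_\mu j_\mu}_{H^1_k(B_{R_1})}\leq C\nu^5s^{-1}\re^{-c\nu}X$. Each $\nu$ occurs $O(\nu)$ times and $s\geq k^{-N_0}$, so
\begin{equation}\label{eq:high}
\N{w_{\rm High}}_{H^1_k(B_{R_1})}+\N{\cE w_{\rm High}}_{H^1_k(\Omega_1)}+\N{\sa(\cE w_{\rm High})}\leq\re^{-ck}X,
\end{equation}
where we also used \eqref{eq:herglotz} and \eqref{eq:total}.

The function $v-\cE(w_{\rm Low}+w_{\rm High})$ solves the equation with data $g$ in $\Omega_1$, and all its $\sfb$-coefficients vanish. It therefore extends to an outgoing solution. By uniqueness,
\begin{equation}\label{eq:split}
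v=u+\cE w_{\rm Low}+\cE w_{\rm High}\quad\text{in }\Omega_1.
\end{equation}

\paragraph{Step 2: the low modes are absorbed.}
Since $2J_\nu=H_\nu+H_\nu^{(2)}$,
\[
\tfrac12\sfb_\mu=-\frac{H_\nu(kZ)}{2J_\nu(kZ)}\sa_\mu,\qquad\sa_\mu+\tfrac12\sfb_\mu=\frac{H^{(2)}_\nu(kZ)}{2J_\nu(kZ)}\sa_\mu.
\]
For $\nu\leq kR_*$ we have $|\nu^2-\frac14|\leq(1-\kappa^2)(kR_\tr)^2$. Lemma \ref{lem:bessel}(iii), followed by \eqref{eq:split}, \eqref{eq:unitary}, and \eqref{eq:high}, gives
\[
\tfrac12\re^{2\kappa s}\|\sfb^{\rm Low}\|\leq\|\sa+\tfrac12\sfb^{\rm Low}\|\leq\N{\sa(u)}+\tfrac12\|\sfb^{\rm Low}\|+\re^{-ck}X.
\]
As $(\re^{2\kappa s}-1)^{-1}\leq Ck^{N_0}$, it follows that
\begin{equation}\label{eq:low}
\|\sfb^{\rm Low}\|\leq\frac2{\re^{2\kappa s}-1}\N{\sa(u)}+\re^{-ck}X.
\end{equation}

\paragraph{Step 3: conclusion.}
By \eqref{eq:herglotz}--\eqref{eq:low},
\begin{align*}
\N{v-u}_{H^1_k(\Omega_1)}&\leq\frac{Ck^M}{\re^{2\kappa s}-1}\N{u}_{H^1_k(\cA)}+\re^{-ck}X,\\
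\N{\sa(v)-\sa(u)}&\leq\frac2{\re^{2\kappa s}-1}\N{\sa(u)}+\re^{-ck}X.
\end{align*}
For large $k$, the first inequality and \eqref{eq:poly} give $X\leq k^C\N{g}$. Substituting this back proves \eqref{eq:near} and \eqref{eq:far}. The function $(1-\chi)v$ solves the problem without a scatterer, with data $(1-\chi)g+2\nabla\chi\cdot\nabla v+v\Delta\chi$. Hence Lemma \ref{lem:free} gives $\N{v}_{H^1_k(\Omega)}\leq k^C\N{g}$. Taking $g=0$ proves uniqueness, and existence follows from the Fredholm alternative.

For general $g\in L^2(\Omega)$, let $v_0$ be given by Lemma \ref{lem:free}. Then $v-(1-\chi)v_0$ has data $\chi g-2\nabla\chi\cdot\nabla v_0-v_0\Delta\chi$, supported in $B_{R_0}$, so again $\Nk{v}\leq k^C\N{g}$. For general $G$, let $v_+$ solve the coercive problem $a(v_+,w)+C_0k^2(v_+,w)=G(w)$. Then $v-v_+$ has data $C_0k^2v_+\in L^2(\Omega)$, and (i) follows.\qed

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

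Normalise $\N{g}_{L^2(\R^d)}=1$, and fix an even integer $m$ with
\[
\tfrac12\epsilon\log k\leq m\leq\epsilon\log k.
\]
Then $m\leq p$, and every factor $C^m$ is bounded by a fixed power of $k$. The space $V_N$ grows with $p$, and \eqref{eq:thresh} holds for $p=\lfloor k^{N_0+2}\rfloor$ when $k$ is large. We may therefore assume that $p\leq k^{N_0+2}$.

\subsection{Reduction to analytic boundaries and coefficients}

Let $\Gamma:=\Gamma_D\cup\Gamma_N\cup\Gamma_I$. Approximating a signed distance to $\Gamma$ in $C^1$ by a polynomial gives an analytic hypersurface that is a small normal graph over $\Gamma$. Sliding along the normals gives a $C^\infty$ diffeomorphism $\Phi$ of $\R^d$, independent of $k$ and equal to the identity outside a compact subset of $B_{R_0}$, such that $\Phi^{-1}(\Gamma)$ is analytic. We pull the problem and the mesh back by $\Phi$, keeping the same notation. Up to constants, this preserves the $H^1_k$ norm, the pointwise bounds in Lemma \ref{lem:garding}, Theorem \ref{thm:PML}(i), and Assumption \ref{ass:mesh}. The data become $(\det\Phi')\,g\circ\Phi$.

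Fix a real Schwartz function $\psi$ whose Fourier transform has compact support and equals one near zero. With $\lambda:=k/m$, let $w^\flat:=\lambda^d\psi(\lambda\,\cdot)*w$. For bounded $w$, the function $w^\flat$ is entire and
\begin{equation}\label{eq:moll}
\|w-w^\flat\|_{L^\infty}\leq C_j\lambda^{-j}\N{w}_{W^{j,\infty}}\ \text{ for all }j,\qquad\sup_{|\Im x|\leq2m/k}|w^\flat(x)|\leq C\N{w}_{L^\infty}.
\end{equation}

In case (a), leave $A$ and $n$ unchanged in the layer. On every other piece, and on all pieces in case (b), their derivatives of order $j$ are $O(k^{(1-\epsilon)j})$. Extend them from the piece to $\R^d$ by Stein's operator, which is bounded on every $W^{j,\infty}$ \cite[Chapter VI]{St}, and apply $\flat$. The resulting coefficients $A^\flat,n^\flat$ differ from $A,n$ by $O(k^{-j})$ for every $j$. Similarly, replace the data by
\[
(\det\Phi')^\flat\;g\circ\big({\rm id}+(\Phi-{\rm id})^\flat\big).
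\]
Since $g$ is entire with $|g(x)|+k^{-1}|\nabla g(x)|\leq Ck^{d/2}\re^{\Lambda k|\Im x|}$, this also causes a change $O(k^{-j})$ for every $j$. The new data are bounded by $k^C$ on $\{|\Im x|\leq m/k\}$.

By Theorem \ref{thm:PML}(i) and a Neumann series, the modified problem has a solution $\widetilde v\in\cH$ with
\begin{equation}\label{eq:pert}
\Nk{\widetilde v}\leq k^C,\qquad\Nk{v-\widetilde v}\leq k^{-N-1}.
\end{equation}
By elliptic regularity \cite[Theorems 4.18 and 4.20]{Mc}, $\widetilde v$ is $C^\infty$ on the closure of each piece. It remains to approximate $\widetilde v$.

\subsection{Bounds on the first $m$ derivatives}

Cover $\overline\Omega$ by a fixed finite family of analytic charts with coordinates $y=(y',y_d)$. In each chart, $\Omega$ is a box, the interfaces are hyperplanes $y_d={\rm const}$, and $\partial\Omega$, if present, is a face $y_d={\rm const}$. For the layer we use polar coordinates, with $y_d=r\in(R_0,R_\tr)$. Choose boxes $Q_0\supset Q_1\supset\dots\supset Q_{m+2}$ in each chart by moving each face not in $\partial\Omega$ inwards by $c/m$ at each step. For $c$ small, the closures of the innermost boxes still cover $\overline\Omega$.

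\begin{lemma}\label{lem:deriv}
In each chart and each piece $U$, $|\partial_y^\gamma\widetilde v|\leq k^Ck_U^{|\gamma|}$ on $Q_{m+2}\cap U$ for all $|\gamma|\leq m$.
\end{lemma}

\begin{proof}
In the chart, for test functions $w\in\cH$ supported there,
\begin{equation}\label{eq:chart}
\int\widetilde A\nabla\widetilde v\cdot\overline{\nabla w}=\int(k^2\widetilde n\widetilde v+\widetilde g)\overline w,\qquad\Re\widetilde A\geq c.
\end{equation}
About each point of $Q_0\cap U$, $\widetilde A$ and $\widetilde n$ extend holomorphically, with modulus at most $C$, to the polydisc of radius $cm/k$ in $y'$ and $cm/k_U$ in $y_d$. For mollified coefficients this follows from \eqref{eq:moll}. In the layer in case (a), the coefficients are products of fixed analytic functions of $y'$ with powers of $\alpha(r)$ and $z(r)$. The latter are holomorphic, bounded, and bounded away from zero on discs of radius $c\ell\geq cm/k_U$. Cauchy's estimates also give $|\partial^\gamma\widetilde g|\leq k^C(Ck)^{|\gamma|}$ for $|\gamma|\leq m+2$.

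If $b$ is holomorphic and bounded by one on polydiscs of radius $\rho$ in the variables being differentiated, then the Leibniz rule and Cauchy's estimates give
\begin{equation}\label{eq:leibniz}
\N{[\partial^\gamma,b]w}\leq\sum_{i=1}^{|\gamma|}(|\gamma|/\rho)^i\max_{\gamma'\leq\gamma,\ |\gamma'|=i}\|\partial^{\gamma-\gamma'}w\|.
\end{equation}

\emph{Tangential derivatives.} Let $E_j$ be the maximum of $\N{\partial^\gamma\widetilde v}_{H^1_k(Q_j)}$ over $|\gamma|=j$ with $\gamma_d=0$. Take such a $\gamma$ with $1\leq j\leq m+2$. Let $\chi_j$ be a smooth cut-off that equals one on $Q_j$, vanishes on $Q_0\setminus Q_{j-1}$ and near the faces of $Q_{j-1}$ not in $\partial\Omega$, and has $|\nabla\chi_j|\leq Cm\leq Ck$. Tangential derivatives preserve the Dirichlet condition and continuity across interfaces. We may therefore take $w=(-1)^j\partial^\gamma(\chi_j^2\partial^\gamma\widetilde v)$ in \eqref{eq:chart}. Integrating by parts in $y'$ and using Young's inequality gives
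\[
\N{\partial^\gamma\widetilde v}_{H^1_k(Q_j)}\leq C\Big(k\N{\partial^\gamma\widetilde v}+\|[\partial^\gamma,\widetilde A]\nabla\widetilde v\|+k\N{[\partial^\gamma,\widetilde n]\widetilde v}+k^{-1}\N{\partial^\gamma\widetilde g}\Big),
\]
with the norms on the right taken over $Q_{j-1}$. There $\N{\partial^\gamma\widetilde v}\leq E_{j-1}$, and \eqref{eq:leibniz} applies with $|\gamma|/\rho\leq Ck$. Hence, for some constant $C'$,
\[
E_j\leq\sum_{i=1}^j(C'k)^iE_{j-i}+k^C(C'k)^j.
\]
Since $E_0\leq k^C$, induction gives $E_j\leq k^C(2C'k)^j$.

\emph{Normal derivatives.} On $Q_0\cap U$, dividing the equation by $\widetilde A_{dd}$ gives
\begin{equation}\label{eq:normal}
\partial_d^2\widetilde v=\sum_{|\gamma'|\leq2,\ \gamma'_d\leq1}b_{\gamma'}\partial^{\gamma'}\widetilde v+b\,\widetilde g.
\end{equation}
Here $b_{\gamma'}$ and $b$ are holomorphic on polydiscs of radius $cm/k_U$ (with a smaller $c$), with $|b_{\gamma'}|\leq Ck_U^{2-|\gamma'|}$ and $|b|\leq C$. For a large constant $\Lambda'$, let
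\[
S_j:=\max\big\{(\Lambda'k_U)^{-|\gamma|}\N{\partial^\gamma\widetilde v}_{L^2(Q_{m+2}\cap U)}:|\gamma|\leq m+2,\ \gamma_d\leq j\big\}.
\]
The tangential bounds give $S_1\leq k^C$. If $\gamma_d=j\geq2$, apply $\partial^{\gamma-2e_d}$ to \eqref{eq:normal}. On the right, every derivative of $\widetilde v$ has total order at most $|\gamma|$ and normal order at most $j-1$. By \eqref{eq:leibniz},
\[
S_j\leq CS_{j-1}\sum_{i\geq0}(C/\Lambda')^i+k^C\leq CS_{j-1}+k^C.
\]
After $m+1$ steps we obtain $S_{m+2}\leq k^C$.

Finally, $Q_{m+2}\cap U$ consists of boxes with sides at least $ck^{-N_0}$, on which the embedding $H^2\subset L^\infty$ has norm at most $k^C$. Since $k_U\leq k^C$ and $(\Lambda')^{m+2}\leq k^C$, the lemma follows.
\end{proof}

\subsection{Approximation on an element}

Fix $T$ and write $h:=h_T$. Let $\vartheta:=k^{-N'}$, where $N'>N_0$ is chosen below. In this subsection $C'$ denotes constants that may depend on $N'$, while $C$ does not.

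We first replace $F_T$ by an entire map. On the convex set $h\That$, the map $F_T(\cdot/h)$ has uniformly bounded derivatives of each order. By Whitney's extension theorem \cite[Theorem 2.3.6]{Ho}, for each $j$ it extends to $\R^d$ with uniformly bounded $C^j$ norm. Applying $\flat$ to such an extension, with $j$ large, gives an entire map $\mathcal R$ such that
\[
|\nabla\mathcal R-\nabla(F_T(\cdot/h))|\leq\vartheta^2\ \text{ on }h\That,\qquad|\nabla\mathcal R|\leq C'\ \text{ on }\{|\Im x|\leq2m/k\}.
\]
Let $x_0$ be the barycentre of $\That$, and set
\[
Sx:=x_0+(1-\vartheta)(x-x_0),\qquad\widetilde F(x):=F_T(x_0)+\mathcal R(hSx)-\mathcal R(hx_0).
\]
Then $\|\widetilde F-F_T\circ S\|_{W^{1,\infty}(\That)}\leq Ch\vartheta^2$. For $x\in\That$, the bound on $(F_T')^{-1}$ shows that $T$ contains the ball of radius $c\vartheta hk^{-N_0}$ about $F_T(Sx)$. For large $k$ this ball contains $\widetilde F(x)$. Comparing both $\widetilde v\circ F_T$ and $\widetilde v\circ\widetilde F$ with $\widetilde v\circ F_T\circ S$, and using Lemma \ref{lem:deriv}, we get
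\begin{equation}\label{eq:map}
\|\widetilde v\circ F_T-\widetilde v\circ\widetilde F\|_{W^{1,\infty}(\That)}\leq Ch\vartheta\N{\widetilde v}_{W^{2,\infty}(T)}\leq hk^C\vartheta.
\end{equation}

Now fix $x\in\That$, and choose a chart whose innermost closed box contains $\widetilde F(x)$. Let $y_0$ be the coordinates of this point, and let $\mathcal P$ be the Taylor polynomial of $\widetilde v$ of degree $m$ at $y_0$. By Lemma \ref{lem:deriv}, $|\mathcal P(y_0+\zeta)|\leq k^C\re^{dk_T|\zeta|}$ for all $\zeta\in\mathbb C^d$. Written in the chart, $\widetilde F$ is holomorphic on the polydisc of radius $m/(hk_T)$ about $x$, and maps it to within $C'm/k_T$ of $y_0$. So $|\mathcal P\circ\widetilde F|\leq k^C\re^{C'm}$ on this polydisc. The functions $\mathcal P\circ\widetilde F$ and $\widetilde v\circ\widetilde F$ have the same derivatives at $x$ up to order $m$. By Cauchy's estimates,
\[
|\partial^\gamma(\widetilde v\circ\widetilde F)(x)|\leq k^{C'}(hk_T)^m\quad\text{for }|\gamma|=m.
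\]

Let $I_p$ be the projection of Lemma \ref{lem:interp}. Combining the last bound with \eqref{eq:map}, Lemmas \ref{lem:jackson} and \ref{lem:interp}, and $p,k_T\leq k^C$, we obtain
\[
\N{(1-I_p)(\widetilde v\circ F_T)}_{W^{1,\infty}(\That)}\leq h_T\Big(k^C\vartheta+k^{C'}(h_Tk_T/p)^{m-1}\Big).
\]
The function $\widetilde v$ is continuous and vanishes on the Dirichlet boundary. By Lemma \ref{lem:interp} and conformity, the polynomials $I_p(\widetilde v\circ F_T)$ therefore define some $w_N\in V_N$. Using the bound on $(F_T')^{-1}$, the bound $|\Omega|\leq C$, and \eqref{eq:thresh}, we get
\[
\Nk{\widetilde v-w_N}\leq k^{C-N'}+k^{C'}C_1^{m-1}.
\]
First choose $N'$ so that the first term is at most $k^{-N-1}$. Since $m\geq\frac12\epsilon\log k$, we can then choose $C_1$ so that the same holds for the second term. With \eqref{eq:pert}, this proves the theorem.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

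We take $L=2$ and any $R_0\in(0,R_1)$. With no scatterer, \eqref{eq:poly} holds for all $k\geq1$. We call a continuous function $\varphi:[0,1]\to[0,2]$, not identically zero, a \emph{shape}. The corresponding profile $\varphi((r-R_1)/\delta)$ is admissible for large $k$. Each element contains a ball of radius $ch$, so $h\leq C\delta$ and $p\leq Ck\delta$. In this section $c$ and $C$ may depend on $c_1$.

\paragraph{Step 1: quasioptimality implies that quasimodes are well approximated.}
The form $a_+(v,w):=a(v,w)+C_0k^2(\Pi v,\Pi w)$ is coercive by \eqref{eq:garding}. Let $\mathcal S_+g$ be the solution of the corresponding problem with data $g$, and let
\[
\eta:=\sup\big\{k\dist(\mathcal S_+g,V_N):g=\Pi g,\ \N{g}_{L^2(\R^d)}=1\big\}.
\]
Suppose that \eqref{eq:qo} holds for all $G$ with constant $C_*$, and that $C_*\eta$ is sufficiently small. We claim that then
\begin{equation}\label{eq:quasimode}
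\dist(y,V_N)\leq CC_*\N{a(y,\cdot)}_{\cH^*}\quad\text{for all }y\in\cH.
\end{equation}
Choose $\xi\in\overline y+V_N$ with $a_+(w_N,\xi)=0$ for all $w_N\in V_N$. Since $\N{\Pi\xi}^2=a_+(\mathcal S_+\Pi\xi-w_N,\xi)$, we have $k\N{\Pi\xi}\leq C\eta\Nk{\xi}$. Let $e$ be the Galerkin error for the exact solution $\xi$, so that $\Nk{e}\leq C_*\Nk{\xi}$. The two orthogonality relations give
\[
a(y,\overline e)=a(e,\overline y)=a(e,\xi)=a_+(\xi,\xi)-C_0k^2(\Pi e,\Pi\xi).
\]
Thus $(c_0-CC_*\eta)\Nk{\xi}^2\leq C_*\Nk{\xi}\N{a(y,\cdot)}_{\cH^*}$, which proves \eqref{eq:quasimode}.

\paragraph{Step 2: $\eta\to0$ for every fixed shape.}
Suppose first that $\varphi$ is a polynomial. Since $k\delta/\log k\to\infty$, Assumption \ref{ass:profile}(a) holds for large $k$ with $D_0=2$ and $\ell=k^{-1}\log k$, and then $k_T\leq2k$. Theorem \ref{thm:approx} with exponent $2$ therefore applies if $C_1$ is small, and this choice of $C_1$ does not depend on $\varphi$. For $g$ as in the definition of $\eta$, $\mathcal S_+g$ is the PML solution with data $g-C_0k^2\Pi\mathcal S_+g$. These data lie in the range of $\Pi$ and have bounded norm, so $\eta\leq C/k$.

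Changing the shape by $\rho$ in $L^\infty$ changes $A$ and $n$ by $O(\rho)$. By coercivity it changes $\eta$ by $O(\rho)$, uniformly in $k$. The claim for general shapes now follows from the Weierstrass theorem.

\paragraph{Step 3: a radial quasimode.}
With $\nu=d/2-1$, let
\[
\Psi(\zeta,Z):=k^{1/2}\zeta^{-\nu}\Big(H_\nu(k\zeta)-\frac{H_\nu(kZ)}{H^{(2)}_\nu(kZ)}H^{(2)}_\nu(k\zeta)\Big),\qquad y_\varphi:=\widetilde\chi(r)\Psi(z(r),Z).
\]
Here $\widetilde\chi$ is a fixed smooth function, equal to zero on $[0,R_0]$ and to one near $[R_1,\infty)$. By the large-argument asymptotics \cite[\S10.17]{DLMF}, the two terms of $\Psi$ have moduli comparable to $|\re^{\ri k\zeta}|$ and $|\re^{\ri k(2Z-\zeta)}|$. Hence $\Psi$ is bounded within distance $O(1/k)$ of $(z(r),Z)$ for $R_0\leq r\leq R_\tr$, and its derivatives of order $j$ in $(\zeta,Z)$ are $O(k^j)$ there. Since $s\to\infty$, the same asymptotics give $|\partial_\zeta\Psi(z(r),Z)|\geq ck$ for $0\leq r-R_1\leq1/k$.

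The function $y_\varphi\in\cH$ is the PML solution with data $-[\Delta,\widetilde\chi]\Psi$, whose $L^2$ norm is $O(k)$. Therefore
\begin{equation}\label{eq:res}
\N{a(y_\varphi,\cdot)}_{\cH^*}\leq C.
\end{equation}

\paragraph{Step 4: a small smooth change of shape that $V_N$ cannot resolve.}
Fix a nonzero $\phi\in C_c^\infty((0,1);[0,1])$ and put $\omega:=(k\delta)^3$. Given a smooth shape $\varphi\leq1$, define
\[
\varphi^+(x):=\varphi(x)+k^{-1/4}\phi(k\delta x)\big(1+\cos(\omega k\delta x)\big).
\]
Since $k\delta=k^{o(1)}$, $\varphi^+-\varphi\to0$ in every $C^j$ norm. We claim that, for large $k$, $Y:=y_{\varphi^+}-y_\varphi$ satisfies
\begin{equation}\label{eq:unresolved}
\dist(Y,V_N)\geq ck^{1/4}.
\end{equation}

Let $t:=k(r-R_1)$, and mark quantities belonging to $\varphi^+$ with a plus sign. Then $|\alpha^+-\alpha|\leq2k^{-1/4}$ and $|z^+-z|\leq2k^{-5/4}$. In the layer $\mathcal L:=\{R_1<r<R_\tr\}$,
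\begin{align*}
\partial_rY&=(\alpha^+-\alpha)\partial_\zeta\Psi(z^+,Z^+)+\alpha\big(\partial_\zeta\Psi(z^+,Z^+)-\partial_\zeta\Psi(z,Z)\big)\\
&=k^{3/4}\big(b(t)\cos\omega t+b_1(t)\big),
\end{align*}
where $b:=\ri k^{-1}\phi(t)\partial_\zeta\Psi(z^+,Z^+)$. For large $k$ we have $|\partial_t\alpha|\leq1$. By Step 3, the functions $b$, $b_1$ and their first $t$-derivatives are then bounded, and $|b|\geq c\phi$. With $\Theta:=\overline b\cos\omega t$, and since $\omega\to\infty$, it follows that
\[
\Big|\int_{\mathcal L}\Theta\,\partial_rY\Big|\geq ck^{-1/4},\qquad\N{\Theta}_{L^2(\mathcal L)}\leq Ck^{-1/2},\qquad\N{\nabla Y}_{L^2(\mathcal L)}\leq Ck^{3/4}\delta^{1/2}.
\]

Suppose that $w\in V_N$ has $\Nk{Y-w}\leq k^{1/4}$. Then $\N{\nabla w}_{L^2(\mathcal L)}\leq Ck^{3/4}\delta^{1/2}$. Write $\cos\omega t=(\omega k)^{-1}\partial_r\sin\omega t$ and integrate by parts on each element of the layer. The standard polynomial inverse and trace inequalities give
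\[
\|\nabla^2w\|_{L^1(T)}+\N{\nabla w}_{L^1(\partial T)}\leq Cp^2h^{-1}|T|^{1/2}\N{\nabla w}_{L^2(T)}.
\]
Summing over the elements, and using $p/(hk)\leq C$ and $p\leq Ck\delta$, we get
\[
\Big|\int_{\mathcal L}\Theta\,\partial_rw\Big|\leq\frac{C(k+p^2/h)}{\omega k}\,\delta^{1/2}\N{\nabla w}_{L^2(\mathcal L)}\leq\frac{Cp\,k\delta}{\omega}k^{-1/4}=o(k^{-1/4}).
\]
Hence $ck^{-1/4}\leq\N{\Theta}\N{\nabla(Y-w)}$, which proves \eqref{eq:unresolved}.

\paragraph{Step 5: construction of the shape.}
Start from a smooth $\varphi_0:(-\infty,1]\to[0,\frac12]$ vanishing exactly on $(-\infty,0]$, and put $k_0:=1$. Given $\varphi_{j-1}$, take $k_j\geq2k_{j-1}$ so large that, at $k=k_j$,
\[
\|\varphi_{j-1}^+-\varphi_{j-1}\|_{C^j}\leq2^{-j-1}k_{j-1}^{-3}\qquad\text{and}\qquad\dist\big(y_{\varphi^+_{j-1}}-y_{\varphi_{j-1}},V_N\big)\geq2j.
\]
This is possible by Step 4. By the triangle inequality, we can choose $\varphi_j\in\{\varphi_{j-1},\varphi_{j-1}^+\}$ with $\dist(y_{\varphi_j},V_N)\geq j$ at $k=k_j$.

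The $\varphi_j$ increase and converge in $C^\infty$ to some $\varphi\leq1$ vanishing exactly on $(-\infty,0]$. Moreover $\N{\varphi-\varphi_j}_{L^\infty}\leq k_j^{-3}$. The derivative bounds of Step 3 then give $\|y_\varphi-y_{\varphi_j}\|_{H^1_k}\leq C/k_j$ at $k=k_j$. Thus $\dist(y_\varphi,V_N)\to\infty$ along $k_j$. If the best constant in \eqref{eq:qo} were bounded along a subsequence, this would contradict Step 2, \eqref{eq:quasimode}, and \eqref{eq:res}.\qed

\appendix
\section{Polynomial approximation on the reference simplex}\label{app}

Both lemmas are of a standard type; we prove the forms used above. Let $\mathbb P_j$ be the polynomials of degree at most $j$. We use the Markov and Nikolskii inequalities: on a fixed simplex of dimension $i$, each $q\in\mathbb P_j$, $j\geq1$, satisfies $\N{\nabla q}_{L^\infty}\leq Cj^2\N{q}_{L^\infty}$ and $\N{q}_{L^\infty}\leq Cj^i\N{q}_{L^2}$.

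\begin{lemma}[A Jackson inequality explicit in the order]\label{lem:jackson}
There is $C=C(d)$ such that, if $m$ is even, $d+4\leq m\leq p$, and $w\in C^m(\That)$, then
\[
\min_{q\in\mathbb P_p}\N{w-q}_{W^{1,\infty}(\That)}\leq p^{d+3}(C/p)^m\max_{|\gamma|=m}\N{\partial^\gamma w}_{L^\infty(\That)}.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that the maximum on the right is at most one. Let $|w|_j:=\max_{|\gamma|\leq j}m^{-|\gamma|}\N{\partial^\gamma w}_{L^\infty}$. After subtracting a Taylor polynomial of degree $m-1$, we have $|\partial^\gamma w|\leq C^m/(m-|\gamma|)!$. Since $m^i/i!\leq\re^m$, this gives $|w|_m\leq(C/m)^m$.

Let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates, and let $\partial_{ij}$ be the derivative along the edge vector joining vertices $i$ and $j$. The operator $\mathcal D:=-\sum_{i<j}\partial_{ij}\lambda_i\lambda_j\partial_{ij}$ is symmetric on $C^2(\That)$. It equals $j(j+d)$ on the $L^2$-orthogonal complement of $\mathbb P_{j-1}$ in $\mathbb P_j$ \cite{BS}. Its coefficients have degree at most two, so $|\mathcal Dw|_j\leq Cm^2|w|_{j+2}$ for $j\leq m-2$. Hence $\|\mathcal D^{m/2}w\|_{L^\infty}\leq C^m$.

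The component $w_j$ of degree $j$ in the orthogonal expansion of $w$ therefore satisfies $\N{w_j}_{L^2}\leq C^mj^{-m}$, and so $\N{w_j}_{W^{1,\infty}}\leq C^mj^{d+2-m}$. Summing over $j>p$ proves the lemma.
\end{proof}

\begin{lemma}[A conforming projection with polynomially bounded norm]\label{lem:interp}
For $p\geq1$ there is a linear projection $I_p:C(\That)\to\mathbb P_p$ such that
\[
\N{w-I_pw}_{W^{1,\infty}(\That)}\leq Cp^8\min_{q\in\mathbb P_p}\N{w-q}_{W^{1,\infty}(\That)}.
\]
On each subsimplex $S$, $(I_pw)|_S$ depends only on $w|_S$, in a way that commutes with affine bijections between subsimplices.
\end{lemma}

\begin{proof}
Let $\pi_S$ be the $L^2(S)$-orthogonal projection onto the polynomials in $\mathbb P_p(S)$ that vanish on $\partial S$; for a vertex, it is evaluation. Its norm on $L^\infty(S)$ is at most $Cp^{\dim S}$. Write a polynomial in the range of $\pi_S$ as a homogeneous polynomial of degree $p$ in the barycentric coordinates of the vertices of $S$. The same formula defines an extension $E_S$ to $\That$. This extension does not increase the maximum norm, and it vanishes on every subsimplex that does not contain $S$. Set
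\[
I^{(-1)}:=0,\qquad I^{(i)}w:=I^{(i-1)}w+\sum_{\dim S=i}E_S\pi_S\big((w-I^{(i-1)}w)|_S\big),\qquad I_p:=I^{(d)}.
\]
The statement about restrictions follows from the construction. If $w\in\mathbb P_p$, then by induction $w-I^{(i)}w$ vanishes on all subsimplices of dimension $i$, so $I_pw=w$. The norm of $I_p$ on $L^\infty$ is at most $Cp^6$, and Markov's inequality gives the bound.
\end{proof}

\end{document}
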